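\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hl}{\mathcal{H}_{0}}
\newcommand{\Hd}{\mathcal{H}_{\mathrm d}}
\newcommand{\Hr}{\mathcal{H}_{\mathrm r}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
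\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{model}[theorem]{Model}

\title{How much more than a Gaussian do you need?\\ Exact asymptotics of generalized linear estimation\\ on an arbitrary dataset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact formulas for the errors of high-dimensional estimators start from a model of the features: a Gaussian, a Gaussian mixture, or a class of designs that behaves like one. We remove the model. Our dataset is any deterministic matrix whose kernel has bounded operator norm, and only the labels and the train/test split are random. For smooth convex Lipschitz losses and a quadratic penalty, we prove that the predictions are described, up to an error $\epsilon$, by an effective problem in which each sample feels a Gaussian field and interacts with at most $k$ samples. The number $k$ depends on $\epsilon$ and on the norm bounds, but not on the dataset, its size or its dimension. The effective problem is determined by closed self-consistent equations. We show that they always have a sparse approximate solution, that this solution is essentially unique, and that every approximate solution gives the correct training and test errors. Scalar replica equations are the case $k=1$, which can fail. Gaussian fields are therefore not all you need, but Gaussian fields and a bounded number of neighbors are.
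\end{abstract}

\section{Introduction}

Much of our quantitative understanding of learning in high dimensions comes from one mechanism. When the features are Gaussian, empirical risk minimization decouples: each sample is fitted on its own against a Gaussian field that summarizes all the others. The training and test errors then follow from a few self-consistent equations \cite{TAH,gcm}. These equations often fit real data well, and Pesce, Krzakala, Loureiro and Stephan \cite{pesce} asked when this should be expected. They answered within the class of Gaussian mixtures, and they observed both agreement and clear deviations on image datasets.

The class of tractable distributions has since been enlarged many times. Each result, however, begins by postulating a distribution or a delocalization property, and a given dataset need not have either. It may contain near-duplicates, rare features shared by a handful of samples, or tight neighborhoods, all mixed with dense correlations. Samples in such a dataset do not decouple. This leaves open the question behind the whole program: \emph{``what describes the errors when no structure is assumed on the data?''} We answer it for convex generalized linear estimation.

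\subsection{Main results}
Our \textbf{main contributions} are the following.
\begin{itemize}[wide=1pt]
\item \textbf{Exact asymptotics without a data model:} We write self-consistent equations for an effective problem on a fixed dataset. We prove that any approximate solution gives the joint law of the labels and predictions (Theorem~\ref{thm:exact}). The features need not be random, independent, concentrated or incoherent.

\item \textbf{Every dataset is sparse plus Gaussian:} The equations always have an approximate solution in which each sample is coupled to boundedly many others, the rest of the dataset acting as a Gaussian field (Theorem~\ref{thm:sparse}). The bound is uniform over all datasets, and the solution is essentially unique (Proposition~\ref{prop:unique}).

\item \textbf{A Gaussian law on every dataset:} The predictions themselves may be far from Gaussian. We show that they become Gaussian after a correction that involves the loss gradients at boundedly many neighbors. This extends the scalar Onsager correction to arbitrary designs.

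\item \textbf{Extents and limits of the scalar theory:} With no neighbors, the equations take the familiar replica form, and our theorem gives a certificate of their validity on a given dataset. We also solve explicitly a clustered dataset on which the scalar equations have no approximate solution (Section~\ref{sec:illustration}).
\end{itemize}

\subsection{Related works}

\paragraph{Exact asymptotics and Gaussian universality:} Sharp formulas are known for Gaussian covariates \cite{TAH,gcm} and for mixtures with a fixed number of clusters \cite{gmm,pesce}. They extend to features whose relevant projections are Gaussian, possibly within each cluster \cite{HuLu,MS,Dandi}, and to certain dependent samples \cite{Mallory}. Recent work keeps a low-dimensional non-Gaussian component \cite{MaiLiao,Wen,Yaakoubi}. In particular, \cite{Zhang} treats general convex penalties when the data satisfy a Poincar\'e inequality. All of these results use the randomness of the features. Heavy-tailed independent entries have been studied with the replica method in \cite{Takanami}.

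\paragraph{Deterministic designs:} Asymptotic normality of M-estimators for fixed designs was obtained in \cite{LBE} under conditions on the design. The closest rigorous results to ours are \cite{DLS,DSL,WZF}. They treat nearly deterministic matrices, with random signs or permutations and with delocalization conditions on powers of the matrix. First-order methods on some fully deterministic matrices are analyzed in \cite{Gorini}. To our knowledge, no earlier characterization applies to every bounded kernel.

\paragraph{Effective media:} Malzahn and Opper \cite{MO} used replicas and the adaptive TAP approximation to derive sample-dependent equations for resampling averages on a fixed dataset. Equations of this type are our case $k=1$. Keeping some couplings exactly and treating the rest as a self-consistent medium is the idea of structured expectation consistent inference \cite{OW} and of cluster theories in condensed matter \cite{Maier}. There it is used as an approximation. We prove that a scheme of this kind becomes exact, uniformly over all datasets.

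\paragraph{Techniques:} The proof rests on a form of free independence over the algebra generated by diagonal and permutation matrices, an algebra studied in \cite{Paunescu}. Related statements are freeness over the diagonal for permutation-invariant matrices \cite{Au} and Popa's independence theorems in ultraproducts \cite{Popa}. We also adapt operator-valued subordination \cite{Voiculescu,BMS}, Stein's method for functions of Gaussian vectors \cite{Chatterjee,NP}, and the iterative construction of \cite{Bolthausen} with divergence-free updates as in \cite{VAMP}.

\section{Setting \& motivation}
\label{sec:setting}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

\begin{model}[Fixed dataset]
\label{model:data}
Let $X\in\R^{N\times d}$ be deterministic, with rows $x_1,\dots,x_N$. Each sample carries a \emph{mark} $\omega_i\in[0,1]$. The marks are independent, with arbitrary and possibly different laws. Given a matrix $\Omega\succ0$, the estimator is
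\begin{equation}
\hat\theta=\argmin_{\theta\in\R^d}\ \sum_{i=1}^N\ell(\omega_i,x_i^\top\theta)+\tfrac12\,\theta^\top\Omega\,\theta .
\end{equation}
\end{model}

The mark records everything that is random about a sample. Let $s_i\sim\mathrm{Bernoulli}(p)$ indicate that sample $i$ is used for training, and let $y_i\in[0,1]$ be its label. We set $\omega_i=(2s_i+y_i)/3$ and $\ell(\omega_i,u)=s_i\ell_0(y_i,u)$, interpolating smoothly between the two ranges of $\omega$. The labels may be the true labels of the dataset, or be drawn from a teacher $P_0(\cdot\,|\,x_i^\top\theta_0)$ as in \cite{pesce}. Random features of any kind are covered by conditioning on $X$.

Let $\hat u=X\hat\theta$ be the vector of predictions. We study the averages
\begin{equation}
\label{eq:errors}
\varepsilon_F(\hat\theta)=\frac1N\sum_{i=1}^NF(\omega_i,\hat u_i).
\end{equation}
The choice $F=s\,\ell_0(y,u)/p$ gives the training error. The choice $F=(1-s)\,\phi(y,u)/(1-p)$ gives the test error for a metric $\phi$. We make two assumptions, with one constant $\Lambda\ge1$.

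\begin{assumption}
\label{ass:loss}
The loss is convex in $u$. Its derivative $\ell'=\partial_u\ell$ is $C^2$ in $(\omega,u)$, and $\ell'$ and its partial derivatives of order one and two are bounded by $\Lambda$.
\end{assumption}

\begin{assumption}
\label{ass:scale}
The kernel $K=X\Omega^{-1}X^\top$ satisfies $\|K\|\le\Lambda$.
\end{assumption}

The logistic loss $\ell_0(y,u)=\log(1+e^u)-yu$ satisfies Assumption~\ref{ass:loss}. Assumption~\ref{ass:scale} is the usual scaling of the proportional regime, and it holds with high probability for the mixtures of \cite{pesce} with a fixed ridge penalty. It holds for \emph{every} $X$ if $\Omega=\lambda I+X^\top X/\Lambda$, that is, if a small quadratic penalty on the predictions is added to the ridge.

With $\hat g_i=\ell'(\omega_i,\hat u_i)$, the optimality condition reads $\hat u+K\hat g=0$. We compare this system with simpler ones of the same form.

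\begin{model}[Effective medium]
\label{model:medium}
A \emph{medium} is a triple $\cM=(V,\mu,C)$ with $\mu\in\R^N$ and $N\times N$ matrices $V,C\succeq0$. Draw $h\sim\mathcal N(\mu,C)$ independently of the marks. The solution of $\cM$ is the unique pair $(u,g)$ such that
\begin{equation}
\label{eq:medium}
u+Vg=h,\qquad g_i=\ell'(\omega_i,u_i).
\end{equation}
The medium is \emph{$B$-bounded} if $\|V\|,\|C\|\le B$. It is \emph{$k$-sparse} if $V$ and $C$ have at most $k$ nonzero entries in each row.
\end{model}

A $1$-sparse medium is a collection of scalar proximal problems, as in the Gaussian theory. A $k$-sparse medium is still a local object. Equation \eqref{eq:medium} is solved by a contraction that only passes information along the nonzero entries of $V$ (Lemma~\ref{lem:stab}). To any fixed mean-square accuracy, $u_i$ is thus a function of boundedly many marks and Gaussian variables.

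\section{Main theoretical results}
\label{sec:theory}

All constants below are uniform over $N$, $d$, the dataset, the loss and the laws of the marks, subject to Assumptions~\ref{ass:loss} and~\ref{ass:scale}.

We compare random vectors through their laws on small sets of samples. Let $w$ be a tuple of random vectors in $\R^N$, and let $w_i$ collect their $i$-th coordinates. For an integer $m\ge1$, set
\begin{equation}
\dist_m(w,w')^2=\max_{\pi_1,\dots,\pi_m}\frac1N\sum_{i=1}^N\mathcal W_2^2\Big(\mathrm{Law}\big(w_{\pi_1(i)},\dots,w_{\pi_m(i)}\big),\,\mathrm{Law}\big(w'_{\pi_1(i)},\dots,w'_{\pi_m(i)}\big)\Big).
\end{equation}
Here $\mathcal W_2$ is the Wasserstein distance, and the maximum is over permutations of the samples.

\subsection{Exact asymptotics}

A medium has two matrix order parameters. Let $D=\diag(\ell''(\omega_i,u_i))$. The \emph{self-energy} $A$ and the \emph{noise covariance} $S$ are the deterministic matrices defined by
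\begin{equation}
\label{eq:order}
\E\big[(A-D)(I+VD)^{-1}\big]=0,\qquad b=Au-g,\qquad S=\Cov(b).
\end{equation}
The matrix $A$ is well defined and $0\preceq A\preceq\Lambda I$ (Lemma~\ref{lem:theta}). It is the deterministic Hessian that gives the same mean response to $h$ as the random Hessian $D$. The vector $b$ is what this linear response leaves out. For $P\succeq0$, put
\[
G_P=(I+PA)^{-1}P,\qquad\text{so that}\qquad G_K=X(\Omega+X^\top AX)^{-1}X^\top .
\]
If $(u,g)$ satisfied the true optimality condition, we would have $u=G_Kb$. We ask that the medium have the mean, response and covariance that this relation would produce:
\begin{equation}
\label{eq:replica}
\E u\approx-K\,\E g,\qquad G_V\approx G_K,\qquad\Cov(u)\approx G_KSG_K .
\end{equation}
The two matrix equations are required to hold only on large entries. Precisely, with $|M|_4=\big(N^{-1}\sum_{i,j}M_{ij}^4\big)^{1/4}$, the \emph{residual} of the medium is
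\begin{equation}
\res_K(\cM)=N^{-1/2}\,|\E u+K\,\E g|+|G_K-G_V|_4+|G_KSG_K-\Cov(u)|_4 .
\end{equation}
A dense matrix with entries of order $N^{-1/2}$ is invisible in this norm. The equations are closed: they involve only expectations in the medium and linear algebra on $K$.

\begin{theorem}[Exact asymptotics]
\label{thm:exact}
For all $\Lambda,B,m$ and $\epsilon>0$ there is $\eta>0$ such that every $B$-bounded medium with $\res_K(\cM)\le\eta$ satisfies
\[
\dist_m\big((\omega,\hat u),(\omega,u)\big)\le\epsilon .
\]
\end{theorem}

\begin{corollary}[Training and test errors]
\label{cor:errors}
Suppose that $|\partial_uF|,|\partial_u^2F|\le\Lambda$ and $|\partial_\omega F|\le\Lambda(1+|u|)$. In the setting of Theorem~\ref{thm:exact},
\[
\E\,\Big|\varepsilon_F(\hat\theta)-\frac1N\sum_{i=1}^N\E F(\omega_i,u_i)\Big|\le c(\Lambda)\big(\epsilon+N^{-1/2}\big).
\]
\end{corollary}

The medium in Theorem~\ref{thm:exact} need not be sparse. Taking $\cM=(K',0,0)$ gives a deterministic sufficient condition for two datasets, with kernels $K$ and $K'$, to have the same errors.

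\subsection{Every dataset is sparse plus Gaussian}

The equations have the exact but useless solution $(K,0,0)$. Our main result is that they always have a sparse one.

\begin{theorem}[Sparse plus Gaussian]
\label{thm:sparse}
For every $\Lambda$ there is $B_0$, and for all $m$ and $\epsilon>0$ there is $k=k(\Lambda,m,\epsilon)$, with the following property. Every dataset admits a $k$-sparse, $B_0$-bounded medium $\cM=(V,\mu,C)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\res_K(\cM)\le\epsilon$;
\item $\dist_m\big((\omega,\hat u),(\omega,u)\big)\le\epsilon$;
\item $\dist_m\big((\omega,\hat u+V\hat g),(\omega,h)\big)\le\epsilon$.
\end{enumerate}
\end{theorem}

Since $B_0$ does not depend on $\epsilon$, the hypothesis of Theorem~\ref{thm:exact} can always be met by a sparse medium. The two theorems together therefore characterize the errors on every dataset.

Part (iii) is a statement about the actual estimator. For a typical sample $i$,
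\[
x_i^\top\hat\theta+\sum_{j}V_{ij}\,\ell'(\omega_j,x_j^\top\hat\theta)
\]
is close in law to $\mathcal N(\mu_i,C_{ii})$ and nearly independent of $\omega_i$, and the sum has at most $k$ terms. The matrix $V$ is not in general a truncation of $K$. It is renormalized by the rest of the dataset, and it is determined by the equations.

\begin{proposition}[Uniqueness]
\label{prop:unique}
For all $\Lambda,B,k$ and $\epsilon>0$ there is $\eta>0$ such that any two $k$-sparse, $B$-bounded media with residuals at most $\eta$ satisfy
\[
\|V-V'\|_F^2+|\mu-\mu'|^2+\|C-C'\|_F^2\le\epsilon N .
\]
\end{proposition}

\subsection{Idea of the proof}

Along a sequence of datasets, every bounded matrix splits canonically into a \emph{local} part, which is approximately sparse, and a \emph{diffuse} part, which is negligible in $|\cdot|_4$. Diffuse deterministic matrices are freely independent from centered local random ones, even when the latter depend on the estimator (Appendix~\ref{app:free}). It follows that a diffuse matrix turns the noise $b$ into a Gaussian field (Appendix~\ref{app:fields}). We then construct a local $V$ for which $\hat u+V\hat g$ is exactly of this form, which gives Theorem~\ref{thm:sparse}. Conversely, any local solution of \eqref{eq:replica} defines an iteration that preserves the Gaussian law and converges to $\hat u$, which gives Theorem~\ref{thm:exact} (Appendix~\ref{app:main}).

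\section{Illustration on structured datasets}
\label{sec:illustration}

\subsection{When a Gaussian is enough}

Take $V=\diag(v_i)$ and $C=\diag(\sigma_i^2)$. Then $u_i=\prox_{v_i\ell(\omega_i,\cdot)}(\mu_i+\sigma_iZ)$ with $Z\sim\mathcal N(0,1)$. The order parameters are diagonal, and $a_i=A_{ii}$ solves $(1+a_iv_i)^{-1}=\E(1+v_iD_{ii})^{-1}$. The first equation in \eqref{eq:replica} and the diagonals of the other two become
\begin{equation}
\label{eq:scalar}
\mu=(V-K)\E g,\quad v_i=x_i^\top\Big(\Omega+\sum_{j\ne i}a_jx_jx_j^\top\Big)^{-1}x_i,\quad\sigma_i^2=(1+a_iv_i)^2\sum_{j\ne i}(G_K)_{ij}^2S_{jj}.
\end{equation}
These have the structure of the saddle-point equations of \cite{pesce}, with one set of order parameters per sample instead of one per cluster. By Theorem~\ref{thm:exact}, a bounded solution of \eqref{eq:scalar} is correct whenever the off-diagonal parts of $G_K$ and $G_KSG_K$ are small in $|\cdot|_4$. This condition can be checked on the dataset at hand.

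\subsection{When it is not}

\paragraph{Duplicates ---} Let the samples come in identical pairs, with different pairs orthonormal. Take the logistic loss, $\Omega=I$, all labels equal to $1$, and $p=1/2$. A held-out prediction is $0$ if its twin is also held out, and a positive constant otherwise. In a $1$-sparse medium, a held-out prediction equals $h_i$ and is Gaussian. No such medium is accurate.

\paragraph{Many small clusters ---} The next dataset has both strong local couplings and dense ones. Let $H$ be a symmetric orthogonal matrix of size $N/r$ with entries $\pm\sqrt{r/N}$, such as a normalized Sylvester--Hadamard matrix. Let $\Sigma\succ0$ be a fixed $r\times r$ matrix, and take $K=(I+H)\otimes\Sigma$. This describes $N/r$ clusters of $r$ samples each.

\begin{proposition}[A solvable clustered dataset]
Take the logistic loss, uniformly random binary labels and a random split. There are $r\times r$ matrices $\mathsf v,\mathsf c$ such that
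\begin{equation}
\label{eq:cluster}
\mathsf v^{-1}=\Sigma^{-1}+\mathsf a,\qquad\mathsf c=\mathsf v\,\mathsf s\,\mathsf v,
\end{equation}
where $\mathsf a,\mathsf s$ are the order parameters of the $r$-sample medium $(\mathsf v,0,\mathsf c)$. The medium $(I\otimes\mathsf v,0,I\otimes\mathsf c)$ has residual $O(N^{-1/4})$. If $\Sigma$ is not diagonal, then neither is $\mathsf v$.
\end{proposition}

\begin{proof}
By \eqref{eq:orth} below, $\mathsf s\preceq(I+\mathsf a\mathsf v)\Cov(g)(I+\mathsf v\mathsf a)$, which is bounded independently of $\mathsf c$. So $(\mathsf v,\mathsf c)\mapsto((\Sigma^{-1}+\mathsf a)^{-1},\mathsf v\mathsf s\mathsf v)$ continuously maps $\{0\preceq\mathsf v\preceq\Sigma,\ 0\preceq\mathsf c\preceq BI\}$ into itself for large $B$. Brouwer's theorem gives a solution. The means of $u$ and $g$ vanish by symmetry. Put $\mathsf G=(\mathsf v^{-1}+\mathsf a)^{-1}=(\Sigma^{-1}+2\mathsf a)^{-1}$. Since $(I+H)/2$ is a projection, $G_K=(I+H)\otimes\mathsf G$, while $G_V=I\otimes\mathsf G$. By \eqref{eq:orth} again, $\Cov(u)=2I\otimes\mathsf{GsG}$. The two matrix residuals are thus $H\otimes\mathsf G$ and $2H\otimes\mathsf{GsG}$. Finally, if $\mathsf v$ is diagonal then so is $\mathsf a$, and hence so is $\Sigma$.
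\end{proof}

The limiting errors are therefore those of an $r$-dimensional problem. If $\Sigma$ is not diagonal, Proposition~\ref{prop:unique} shows that no bounded $1$-sparse medium has vanishing residual.

\subsection{Limits of the result}

The proof is by compactness and gives no explicit bound on $k$ or $\eta$. Non-smooth Lipschitz losses such as the hinge are covered after smoothing: convolution at scale $\kappa$ changes the objective by $O(\kappa N)$, and so moves $\hat u$ by $O(\sqrt{\kappa N})$. We do not cover non-convex losses, or the square loss under a random split. Kernels with diverging eigenvalues are covered only with the extra penalty described after Assumption~\ref{ass:scale}. We have not investigated how large $k$ must be on real datasets.

\appendix

\section{Finite-dimensional estimates}
\label{app:finite}

We assume $B\ge\Lambda$. In this appendix, $c$ denotes constants that depend only on $\Lambda$ and $B$. For $P,Y\succeq0$,
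\begin{equation}
\label{eq:resolvent}
Y(I+PY)^{-1}=Y^{1/2}(I+Y^{1/2}PY^{1/2})^{-1}Y^{1/2},\qquad(I+PY)^{-1}=I-PY(I+PY)^{-1}.
\end{equation}
The first matrix is symmetric and lies between $0$ and $Y$. The second has norm at most $1+\|P\|\|Y\|$.

\begin{lemma}[Stability]
\label{lem:stab}
If $0\preceq V\preceq BI$, then \eqref{eq:medium} has a unique solution, and it is a $c$-Lipschitz function of $(h,\omega)$.
\end{lemma}

\begin{proof}
Let $\mathsf p(\omega,x)$ be the unique $g\in\R$ with $g=\ell'(\omega,x-Bg)$. This function is $\Lambda$-Lipschitz in $\omega$, and $0\le\partial_x\mathsf p\le\Lambda/(1+B\Lambda)$. Equation \eqref{eq:medium} is equivalent to
\begin{equation}
\label{eq:iteration}
g=\mathsf p\big(\omega,\,h+(BI-V)g\big),
\end{equation}
with $\mathsf p$ applied coordinatewise. The right side is a contraction in $g$ with constant $B\Lambda/(1+B\Lambda)$.
\end{proof}

\begin{lemma}[Bounded covariances]
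\label{lem:cov}
In a $B$-bounded medium, $\|\Cov(u)\|,\|\Cov(g)\|\le c$. For $F$ as in Corollary~\ref{cor:errors}, $\Var(\varepsilon_F(\hat\theta))\le c/N$.
\end{lemma}

\begin{proof}
Fix $h$, the marks $\omega$, and a second set of marks $\omega'$. Move the $l$-th mark linearly from $\omega_l$ to $\omega_l'$ in time $t\in[0,1]$. Let $\delta^l(t)$ be the resulting change in $u$, and $D^l(t)$ the resulting Hessian. By Lemma~\ref{lem:stab}, $|\delta^l|,|\dot\delta^l|\le c$. Differentiating \eqref{eq:medium} gives
\[
(I+VD)\dot\delta^l=-V\big[(D^l-D)\dot\delta^l+\beta_le_l\big],\qquad|\beta_l|\le\Lambda .
\]
Moreover $|(D^l-D)_{jj}|\le\Lambda(|\delta_j^l|+1_{j=l})$. For a unit vector $a$, put $a'=V(I+DV)^{-1}a$, which does not depend on $l$. By Cauchy--Schwarz,
\[
(a^\top\dot\delta^l)^2\le c\,a_l'^2+c\sum_ja_j'^2(\delta_j^l)^2 .
\]
Let $Y(t)$ be the matrix with columns $\delta^l(t)$. Summing over $l$ gives $\|\dot Y\|^2\le c+c\|Y\|^2$. By Gr\"onwall's inequality, $\|Y(1)\|\le c$.

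Now let $F$ have bounded first and second derivatives in $u$, and let $a\in\R^N$. Replacing $\omega_l$ by $\omega_l'$ changes $\sum_ja_jF(\omega_j,u_j)$ by
\[
\sum_ja_j\,\partial_uF(\omega_j,u_j)\,\delta_j^l+O\Big(\sum_j|a_j|(\delta_j^l)^2\Big)+a_l\big[F(\omega_l',u_l+\delta_l^l)-F(\omega_l,u_l+\delta_l^l)\big].
\]
Since $\|Y(1)\|\le c$, the squares of the first two terms sum over $l$ to at most $c|a|^2$. Apply the Efron--Stein inequality with $F=u$ and $F=\ell'$. This bounds the covariances conditionally on $h$. The conditional means are Lipschitz in $h$, so the Gaussian Poincar\'e inequality bounds the rest. For $\varepsilon_F$, take $a_j=1/N$ and use $|\hat u|=|K\hat g|\le\Lambda^2\sqrt N$.
\end{proof}

In the next lemma, $\mathbb F$ is a trace-preserving conditional expectation: a positive unital projection onto a subalgebra that commutes with left and right multiplication by that subalgebra. We use it for the ordinary expectation $\E$, and for the map $\loc$ of Appendix~\ref{app:free}.

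\begin{lemma}[The self-energy map]
\label{lem:theta}
Let $0\preceq Y\preceq yI$, and let $0\preceq P\preceq BI$ lie in the range of $\mathbb F$. Put
\[
\Gamma=\mathbb F\big[Y(I+PY)^{-1}\big],\qquad\Theta_Y(P)=\Gamma(I-P\Gamma)^{-1}.
\]
Then $\Theta=\Theta_Y(P)$ satisfies $0\preceq\Theta\preceq yI$, and it is the unique solution of $\Theta(I+P\Theta)^{-1}=\Gamma$. It is non-increasing in $P$, and Lipschitz in $(Y,P)$ for the $L^2$ norm of the trace.
\end{lemma}

\begin{proof}
We have $0\preceq\Gamma\preceq y(I+yP)^{-1}$. Hence $\|P^{1/2}\Gamma P^{1/2}\|\le yB/(1+yB)$, and $(I-P\Gamma)^{-1}$ is bounded. The equation for $\Theta$ follows, and the resolvent identity gives the Lipschitz property. By continuity we may assume that $Y$ is invertible. Then $\Theta^{-1}=\Gamma^{-1}-P\succeq y^{-1}I$. With $\mathcal G=(Y^{-1}+P)^{-1}$, the derivative of $\Theta^{-1}$ in a direction $H\succeq0$ is
\[
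\Gamma^{-1}\mathbb F[\mathcal GH\mathcal G]\Gamma^{-1}-H=\Gamma^{-1}\,\mathbb F\big[(\mathcal G-\Gamma)H(\mathcal G-\Gamma)\big]\Gamma^{-1}\succeq0 .\qedhere
\]
\end{proof}

The self-energy in \eqref{eq:order} is $A=\Theta_D(V)$, computed with $\mathbb F=\E$. It satisfies $\E(I+VD)^{-1}=(I+VA)^{-1}$.

For any $A\succeq0$ and any solution of \eqref{eq:medium}, the vector $b=Au-g$ satisfies
\begin{equation}
\label{eq:ub}
(I+VA)u=h+Vb,\qquad\frac{\partial b}{\partial h}=T:=(A-D)(I+VD)^{-1}.
\end{equation}
If $A$ is the self-energy then $\E T=0$. Gaussian integration by parts then gives $\Cov(b,h)=0$. Using \eqref{eq:ub} and $(I+AV)g=Ah-b$, we obtain
\begin{equation}
\label{eq:orth}
(I+VA)\Cov(u)(I+AV)=C+VSV,\qquad(I+AV)\Cov(g)(I+VA)=ACA+S .
\end{equation}

\section{Local and diffuse matrices}
\label{app:free}

\subsection{Sequences of datasets}

We prove the theorems by contradiction, so we work with a sequence of instances that share the same $\Lambda$ and $B$. From now on every object is a sequence, whose index is suppressed. The symbol $\lim$ denotes the limit along a fixed free ultrafilter. A matrix is \emph{bounded} if its operator norm is bounded uniformly in the index and in the randomness. Constants may depend on the sequences under consideration, but not on the index. For random matrices and random vectors, set
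\[
\langle Y,Y'\rangle=\lim N^{-1}\E\tr(Y^\top Y'),\qquad\langle w,w'\rangle=\lim N^{-1}\E\,w^\top w' .
\]
We write $\|\cdot\|_2$ for the associated seminorms, and $\simeq$ for equality up to seminorm zero. Completing the bounded random matrices gives a Hilbert space, on which multiplication by a bounded matrix is continuous. For a random matrix, the sum in $|M|_4$ includes an expectation. Note that $|M|_4^4\le\sup\|M\|^2\cdot N^{-1}\E\|M\|_F^2$.

\paragraph{Gaussian inputs.} Write $\omega_i=q_i(\gamma_i)$, with $q_i$ non-decreasing and $\gamma\sim\mathcal N(0,I_N)$. A second standard Gaussian vector $\gamma'$ generates the fields, as $h=\mu+C^{1/2}\gamma'$. A random vector is \emph{Lipschitz} if it is a $C^1$ function of the Gaussian inputs with bounded Jacobian. A \emph{Lipschitz diagonal} is a bounded diagonal matrix whose entries form a Lipschitz vector.

The \emph{smoothed marks} are $\omega_i^\kappa=q_i^\kappa(\gamma_i)$, where $q_i^\kappa(x)=\E q_i(x+\kappa Z)$. The first two derivatives of $q_i^\kappa$ are bounded in terms of $\kappa$. Since $q_i$ has total variation at most one, $\E|\omega_i^\kappa-\omega_i|^2\le\kappa$.

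We use two standard facts about Lipschitz functions of a standard Gaussian vector, the covariance identity \cite{Chatterjee,NP} and the $L^4$ Poincar\'e inequality \cite{Pisier}:
\begin{equation}
\label{eq:gauss}
\Cov(\Phi,\Psi)=\int_0^1\E\big[\widetilde{\nabla\Phi}\cdot\nabla\Psi\big]\dd\rho,\qquad\E(\Phi-\E\Phi)^4\le c\,\E|\nabla\Phi|^4 .
\end{equation}
The tilde denotes evaluation at a copy of the inputs that has correlation $\rho$ with the original. We enlarge the Gaussian inputs by an independent copy of $(\gamma,\gamma')$, so that the tilde acts as a rotation of the inputs. We always allow $\rho$ to depend arbitrarily on the index. An estimate proved in this way is uniform in $\rho$, and can be integrated over $\rho$ before taking $\lim$.

\paragraph{Local matrices.} A bounded deterministic matrix is \emph{sparse} if it has a bounded number of nonzero entries in each row and column. By K\"onig's theorem, it is then a finite sum of matrices $\Delta\Pi$, with $\Delta$ diagonal and $\Pi$ a permutation. A bounded deterministic matrix is \emph{local} if it is a $\|\cdot\|_2$-limit of sparse ones.

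We use the following facts \cite[Appendix A and Lemma 1.5.11]{BO}. Modulo $\simeq$, bounded deterministic complex matrices form a von Neumann algebra with a faithful trace, and its balls are complete for $\|\cdot\|_2$. The local matrices form a von Neumann subalgebra. The orthogonal projection onto this subalgebra, which we call $\loc$, is a conditional expectation. It commutes with entrywise conjugation, so we may work with real matrices throughout.

If $L$ is local and symmetric with spectrum in an interval $J$, then $L$ is a limit of sparse symmetric matrices with spectrum in $J$. Indeed, clipping the spectrum to $J$ is $1$-Lipschitz in Frobenius norm and fixes $L$. We apply to a sparse symmetric approximation of $L$ a polynomial that approximates this clipping and takes values in $J$. Clipping also lets us choose representatives that satisfy spectral bounds at every index.

\paragraph{Diffuse matrices.} A bounded deterministic matrix $W$ is \emph{diffuse} if $\loc W\simeq0$. This is equivalent to $\lim|W|_4=0$. Indeed, if $\lim|W|_4=0$, then H\"older's inequality shows that $W$ is orthogonal to every sparse matrix. Conversely, the entries of $W$ larger than $\tau$ in modulus form a sparse matrix. If $W$ is diffuse, this matrix has seminorm zero, so $\lim|W|_4^4\le\tau^2\|W\|_2^2$ for every $\tau>0$. The product of a diffuse and a local matrix, in either order, is diffuse.

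\paragraph{Random local matrices.} Let $\cR$ be the set of bounded random matrices that are $\|\cdot\|_2$-limits of finite sums $\sum_a\Delta_a\Pi_a$, with Lipschitz diagonals $\Delta_a$ and deterministic permutations $\Pi_a$. This is an algebra that contains the local matrices and is closed under transposition. By polynomial approximation, it contains the inverse of any of its elements whose inverse is bounded. The expectation of an element of $\cR$ is local.

\subsection{Free independence}

A \emph{word} is a nonempty product whose factors alternate between diffuse matrices and centered elements of $\cR$. Let $\Hd$ be the closed span of the words that start with a diffuse factor. Let $\Hr$ be the closed span of the words that start with a random factor. Let $\Hl$ be the closure of the local matrices. These spaces are stable under the tilde and under left multiplication by local matrices. For diffuse $W$ and centered $R\in\cR$, the definitions give
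\begin{equation}
\label{eq:modules}
W(\Hl+\Hr)\subset\Hd,\qquad R(\Hl+\Hd)\subset\Hr,\qquad\cR\subset\Hl+\Hr .
\end{equation}
Every bounded deterministic matrix lies in $\Hl+\Hd$.

\begin{proposition}[Freeness over the local algebra]
\label{prop:free}
The spaces $\Hl$, $\Hd$ and $\Hr$ are mutually orthogonal.
\end{proposition}

\begin{proof}
Consider $M=W_0\Delta_1W_1\cdots\Delta_nW_n$, with diffuse $W_r$ and centered Lipschitz diagonals $\Delta_r$. We prove two claims by induction on $n\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $\lim|M|_4=0$;
\item $\E[\Delta M\Delta']\simeq0$ for all Lipschitz diagonals $\Delta,\Delta'$ with $\E\Delta=0$.
\end{enumerate}
Let $P^r$ and $Q^r$ be the products to the left and to the right of $\Delta_r$. The product rule gives
\begin{equation}
\label{eq:product}
\nabla M_{ij}=\sum_r\sum_lP^r_{il}\,Q^r_{lj}\,\nabla(\Delta_r)_{ll}.
\end{equation}
Each $P^r$ is a shorter product of the same form as $M$.

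Claim (a) holds for $n=0$. For $n\ge1$, claim (b) at order $n-1$ gives $\E M\simeq0$, and so $\lim|\E M|_4=0$. By \eqref{eq:gauss} and \eqref{eq:product},
\[
\sum_{i,j}\E(M_{ij}-\E M_{ij})^4\le c\sum_r\E\sum_{i,j}\Big(\sum_l(P^r_{il})^2(Q^r_{lj})^2\Big)^2\le c\sum_r\E\sum_{i,l}(P^r_{il})^4 .
\]
The last step uses the Schur test: the matrix with entries $(Q^r_{lj})^2$ has norm at most $\|Q^r\|^2$. The right side is $o(N)$ by induction, which proves (a).

For (b), apply the covariance identity to $\Delta_{ii}$ and $(M\Delta')_{ij}$, and use \eqref{eq:product} for $M\Delta'$. This writes $\E[\Delta M\Delta']$ as a finite sum of terms
\[
\int_0^1\E\big[(P\circ U)Q\big]\dd\rho .
\]
Here $\circ$ is the entrywise product, $Q$ is bounded, and $P$ is $M$ or one of the $P^r$. The matrix $U$ is the product of one bounded Jacobian with the transpose of another, so it is bounded. Then $N^{-1}\E\|P\circ U\|_F^2\le|P|_4^2|U|_4^2$, which tends to zero by (a). This proves (b).

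We now show that every word is orthogonal to $I$. This is clear for a single factor. In a longer word, approximate the random factors one at a time by centered sums $\sum\Delta_a\Pi_a$. Absorb each permutation into the diffuse factor that follows it, if there is one. Then (b) shows that the expectation of the word is $\simeq0$. Finally, the inner product of generators of two different spaces is the inner product of a word with $I$.
\end{proof}

\section{Gaussian fields}
\label{app:fields}

Random vectors in this appendix are functions of $(\gamma,\gamma')$. A vector is \emph{tame} if it is a $\|\cdot\|_2$-limit of centered Lipschitz vectors. If $w$ is tame and the deterministic matrices $M_a$ are uniformly bounded, then
\begin{equation}
\label{eq:tame}
\|M_a\|_2\to0\quad\Longrightarrow\quad\|M_aw\|_2\to0 .
\end{equation}
For Lipschitz $w$ this follows from the Poincar\'e inequality, and the general case follows by approximation. Suppose that $h-\E h$ is tame. Using smoothed marks and Lemma~\ref{lem:stab}, we see that the centered solution of \eqref{eq:medium} is tame and that $D\in\cR$.

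We write $w\doteq w'$ if $\lim\dist_m(w,w')=0$ for every $m$. This relation is preserved under $\|\cdot\|_2$-limits, under uniformly Lipschitz maps applied sample by sample, and under sparse linear maps. By \eqref{eq:tame}, it is also preserved when symmetric local matrices are applied to tame vectors. It implies $\E w\simeq\E w'$. For tame vectors, it implies $\langle w,Lw\rangle=\langle w',Lw'\rangle$ for all local $L$.

We need one more consequence. Let $A,V\succeq0$ be local, and let $D,D'\succeq0$ be bounded random diagonal matrices. Then
\begin{equation}
\label{eq:sameT}
D\doteq D'\quad\Longrightarrow\quad\E\big[(A-D)(I+VD)^{-1}\big]\simeq\E\big[(A-D')(I+VD')^{-1}\big].
\end{equation}
To see this, use \eqref{eq:resolvent} to approximate the inverse by a polynomial in $V$ and $D$, and then approximate $A$ and $V$ by sparse matrices. The result has a fixed sparse support, and each entry is a bounded Lipschitz function of boundedly many $D_{ii}$.

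\subsection{Fields and innovations}

Let $w$ be a centered Lipschitz vector, with Jacobians $J$ in $\gamma$ and $J'$ in $\gamma'$. We call it
\begin{itemize}
\item a \emph{Lipschitz field} if $J\in\Hd$ and $J'\in\Hl+\Hd$;
\item a \emph{Lipschitz innovation} if $J\in\Hl+\Hr$ and $J'\in\Hr$.
\end{itemize}
Let $\cF$ and $\cI$ be the $\|\cdot\|_2$-closures of these two spaces. Their elements, taken centered, are the \emph{fields} and the \emph{innovations}. Both spaces are stable under local matrices, and $M\gamma'\in\cF$ for every bounded deterministic $M$. Moreover,
\begin{equation}
\label{eq:FI}
\cF\perp\cI,\qquad W\cI\subset\cF\quad\text{for every diffuse }W .
\end{equation}
The first statement follows from the covariance identity and Proposition~\ref{prop:free}. The second follows from \eqref{eq:modules}. In particular $\langle\psi,W\psi\rangle=0$ for $\psi\in\cI$ and diffuse $W$. So if an innovation has bounded covariance, that covariance is local.

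We say that a field $z$ \emph{matches} a bounded matrix $C\succeq0$ if $\langle z,Lz\rangle=\langle L,C\rangle$ for every sparse $L$.

\begin{lemma}[Fields are Gaussian]
\label{lem:clt}
If $z$ is a field that matches $C$, then $(\omega,z)\doteq(\omega,C^{1/2}\gamma')$.
\end{lemma}

\begin{proof}
Suppose first that $z$ is a Lipschitz field, and put $U=\tilde JJ^\top+\tilde J'J'^\top$. We claim that, for every permutation $\pi$,
\begin{equation}
\label{eq:stein}
\lim N^{-1}\sum_i\E J_{i\pi(i)}^2=0,\qquad\lim N^{-1}\sum_i\Var(U_{i\pi(i)})=0 .
\end{equation}
Both $J$ and $U$ are limits of sums of products of bounded deterministic matrices and Lipschitz diagonals. Such a product is Lipschitz in Frobenius norm, so its entries along $\pi$ form a Lipschitz vector. Let $J^\pi$ and $U^\pi$ be obtained by setting all other entries to zero. It follows that $J^\pi,U^\pi\in\cR$. Since $J\in\Hd$ is orthogonal to $\cR$, we get $\|J^\pi\|_2^2=\langle J,J^\pi\rangle=0$. For centered $R\in\cR$, \eqref{eq:modules} and Proposition~\ref{prop:free} give
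\[
\langle U,R\rangle=\langle\tilde J,RJ\rangle+\langle\tilde J',RJ'\rangle=0 .
\]
Taking $R=U^\pi-\E U^\pi$ proves \eqref{eq:stein}.

Let $\xi\sim\mathcal N(0,\Cov z)$ be independent of everything else, and note that $\Cov z=\int_0^1\E U\,\dd\rho$. Let $F(\gamma,z)$ depend on $m$ samples and have first and second partial derivatives bounded by one. Put $z^r=\sqrt r\,z+\sqrt{1-r}\,\xi$. By the covariance identity,
\[
\frac{\dd}{\dd r}\E F(\gamma,z^r)=\sum_{a,b}\int_0^1\E\Big[\frac{U_{ab}-\E U_{ab}}2\,\partial_{z_a}\partial_{z_b}F+\frac{\tilde J_{ab}}{2\sqrt r}\,\partial_{z_a}\partial_{\gamma_b}F\Big]\dd\rho ,
\]
where $a$ and $b$ range over these $m$ samples. Take them to be $\pi_1(i),\dots,\pi_m(i)$, integrate over $r$, and average over $i$. By \eqref{eq:stein}, the result tends to zero, whatever function $F$ is chosen for each $i$. The laws involved are centered and uniformly sub-Gaussian, so they lie in a $\mathcal W_2$-compact set. On such a set, closeness on smooth test functions implies closeness in $\mathcal W_2$. Hence $(\gamma,z)\doteq(\gamma,\xi)$.

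For a general field $z$, choose $L$ to be a signed permutation matrix in the definition of matching. This gives $\lim N^{-1}\sum_i|(\Cov z-C)_{i\pi(i)}|=0$. If $z'$ is a Lipschitz field close to $z$, the same limit for $z'$ is $O(\|z-z'\|_2)$. The squared $\mathcal W_2$ distance between two centered Gaussians on $\R^m$ is at most the trace norm of the difference of their covariances. Letting $z'\to z$ gives $(\gamma,z)\doteq(\gamma,C^{1/2}\gamma')$. Finally, pass from $\gamma$ to $\omega^\kappa$, and let $\kappa\to0$.
\end{proof}

\subsection{Local media driven by a field}

In the next two lemmas, $V$ and $A$ are local, with $0\preceq V\preceq BI$ and $0\preceq A\preceq\Lambda I$. The vector $\mu$ is deterministic and $z$ is a field. The pair $(u,g)$ solves \eqref{eq:medium} with $h=\mu+z$. The vector $b=Au-g$ and the matrix $T$ are as in \eqref{eq:ub}.

\begin{lemma}[Transfer]
\label{lem:transfer}
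Suppose that $z$ matches $C$, and mark by $\circ$ the corresponding quantities in the medium $(V,\mu,C)$. Then $(\omega,h,u)\doteq(\omega,h^\circ,u^\circ)$. Consequently
\[
\E T\simeq\E T^\circ,\qquad\E b\simeq\E b^\circ,\qquad b-\E b\doteq b^\circ-\E b^\circ .
\]
\end{lemma}

\begin{proof}
If $V$ is sparse, each step of the iteration \eqref{eq:iteration} preserves $\doteq$. The first claim then follows from Lemma~\ref{lem:clt}.

In general, take sparse matrices $V_1\to V$ with $0\preceq V_1\preceq BI$. The means require care, because \eqref{eq:tame} applies only to centered vectors. Put $\mu_1=\mu+(V_1-V)\E g$. Let $(u_1,g_1)$ and $(u_1^\circ,g_1^\circ)$ be the solutions for the matrix $V_1$, driven by $\mu_1+z$ and by $\mu_1+C^{1/2}\gamma'$ respectively. The sparse case applies to this pair. We have
\[
u+V_1g=\mu_1+z+(V_1-V)(g-\E g).
\]
By \eqref{eq:tame} and Lemma~\ref{lem:stab}, $\|u_1-u\|_2\to0$. Hence $\|\E g_1^\circ-\E g\|_2=\|\E g_1-\E g\|_2\to0$. Next,
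\[
u_1^\circ+Vg_1^\circ=h^\circ+(V-V_1)(g_1^\circ-\E g).
\]
The last term tends to zero, since $\Cov(g_1^\circ)$ is uniformly bounded by Lemma~\ref{lem:cov}. So $\|u_1^\circ-u^\circ\|_2\to0$, which proves the first claim. The others follow from \eqref{eq:sameT} and the properties of $\doteq$.
\end{proof}

\begin{lemma}[Innovations]
\label{lem:innov}
If $\E T\simeq0$, then $b-\E b\in\cI$.
\end{lemma}

\begin{proof}
For smoothed marks and a Lipschitz $h$, differentiating \eqref{eq:medium} gives
\begin{equation}
\label{eq:db}
\dd b=T\,\dd h+R_0\,\dd\gamma,\qquad R_0=-(I+TV)\diag\big(\partial_\omega\ell'(\omega_i^\kappa,u_i)\,(q_i^\kappa)'(\gamma_i)\big),
\end{equation}
and $T,R_0\in\cR$. Take Lipschitz fields $z^\kappa\to z$. Let $b^\kappa$ and $T^\kappa$ correspond to $\omega^\kappa$ and $z^\kappa$, and put
\[
\psi^\kappa=b^\kappa-\E b^\kappa-(\E T^\kappa)z^\kappa .
\]
If $J,J'$ are the Jacobians of $z^\kappa$, those of $\psi^\kappa$ are $(T^\kappa-\E T^\kappa)J+R_0$ and $(T^\kappa-\E T^\kappa)J'$. By \eqref{eq:modules}, $\psi^\kappa$ is a Lipschitz innovation. As $\kappa\to0$, Lemma~\ref{lem:stab} gives $b^\kappa\to b$ and $\|\E T^\kappa\|_2\to0$. By \eqref{eq:tame}, $\psi^\kappa\to b-\E b$.
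\end{proof}

\section{Proof of the main results}
\label{app:main}

\subsection{Contraction and subordination}

In this subsection, $K$ is any deterministic matrix with $0\preceq K\preceq BI$. The matrices $A$ and $V$ are local, with $0\preceq A\preceq\Lambda I$ and $0\preceq V\preceq BI$. We put
\begin{equation}
\label{eq:W}
\alpha=(I+VA)^{-1},\qquad W=(I+VA)(G_K-G_V)=(I+VA)G_K-V .
\end{equation}
Since $\alpha$ and its inverse are local, $W$ is diffuse if and only if $G_K-G_V$ is. Define the norm $\|h\|_*^2=\langle\alpha h,(A+B^{-1}I)\alpha h\rangle$, which is equivalent to $\|\cdot\|_2$.

\begin{lemma}[Contraction]
\label{lem:contract}
Suppose that $W$ is diffuse. Let $(\mathcal P,\mathcal Q)$ be either $(\cF,\cI)$ or $(\Hl+\Hd,\Hr)$. For $h\in\mathcal P$ and $b\in\mathcal Q$, put $u=\alpha(h+Vb)$ and $g=Au-b$. If $\langle u,g\rangle\ge0$, then
\[
\|Wb\|_*^2\le\frac{B\Lambda}{1+B\Lambda}\,\|h\|_*^2 .
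\]
\end{lemma}

\begin{proof}
In both cases $\mathcal P\perp\mathcal Q$, both spaces are stable under local matrices, and $W\mathcal Q\subset\mathcal P$. We have $u=\alpha h+V\alpha^\top b$ and $g=A\alpha h-\alpha^\top b$. By orthogonality,
\[
\langle u,g\rangle=\langle\alpha h,A\alpha h\rangle-\langle\alpha^\top b,V\alpha^\top b\rangle,\qquad\|u\|_2\ge\|\alpha h\|_2 .
\]
The same relations hold for the pair $(u',g')$ built from $h'=Wb$ and the same $b$. For this pair, $u'=G_Kb=-Kg'$. Therefore
\[
\langle u',g'\rangle=-\langle g',Kg'\rangle\le-B^{-1}\|u'\|_2^2\le-B^{-1}\|\alpha h'\|_2^2 .
\]
Combining these gives $\|h'\|_*^2\le\langle\alpha^\top b,V\alpha^\top b\rangle\le\langle\alpha h,A\alpha h\rangle$. We conclude using $A\preceq\Lambda I$.
\end{proof}

Below, $\Theta_D$ is computed with $\mathbb F=\E$, and $\Theta_K$ with $\mathbb F=\loc$.

\begin{lemma}[Subordination]
\label{lem:sub}
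Let $D\in\cR$ satisfy $0\preceq D\preceq\Lambda I$. There is a pair $(A,V)$ as above such that $W$ is diffuse and $T=(A-D)(I+VD)^{-1}$ has $\E T\simeq0$. For any such pair, $(I-WT)^{-1}$ is bounded and preserves both $\Hd$ and $\Hl+\Hd$. Moreover $A\simeq\Theta_D(K)$ and $V\simeq\Theta_K(A)$, so the pair is unique up to $\simeq$.
\end{lemma}

\begin{proof}
The two conditions are equivalent to $V\simeq\Theta_K(A)$ and $A\simeq\Theta_D(V)$. Both maps send local matrices to local matrices. By Lemma~\ref{lem:theta}, their composition is non-decreasing. Starting from $A_0=0$, the iterates $A_{n+1}=\Theta_D(\Theta_K(A_n))$ therefore increase and stay below $\Lambda I$. They converge, because $\|A_{n'}-A_n\|_2^2\le\Lambda\langle A_{n'}-A_n,I\rangle$ for $n'\ge n$. By continuity, the limit is a fixed point.

Now take any such pair. Direct multiplication gives
\begin{equation}
\label{eq:factor}
(I-WT)(I+VD)=M_0(I+KD),\qquad M_0=(I+VA)(I+KA)^{-1}.
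\end{equation}
So $I-WT$ has a bounded inverse. By \eqref{eq:modules}, $WT$ maps $\Hl+\Hd$ into $\Hd$. Apply Lemma~\ref{lem:contract} with $h=Y\in\Hl+\Hd$ and $b=TY\in\Hr$. Here $u=(I+VD)^{-1}Y$ and $g=Du$, so $\langle u,g\rangle\ge0$. Thus $WT$ is a strict contraction on $\Hl+\Hd$ for $\|\cdot\|_*$. The Neumann series shows that $(I-WT)^{-1}$ preserves both spaces.

Finally, \eqref{eq:factor} gives
\[
(A-D)(I+KD)^{-1}=T(I-WT)^{-1}M_0\in\Hr .
\]
This matrix is orthogonal to all deterministic matrices, so its expectation is $\simeq0$. The same expectation vanishes with $A'=\Theta_D(K)$ in place of $A$. Subtracting gives $(A-A')(I+KA')^{-1}\simeq0$, and so $A\simeq A'$.
\end{proof}

\subsection{Every medium is equivalent to a local one}

We call a medium \emph{local} if $V$ and $C$ are local.

\begin{proposition}
\label{prop:represent}
Let $\cM_0=(K_0,\mu_0,C_0)$ be a $B$-bounded medium with solution $(u_0,g_0)$. There is a local medium $\cM=(V,\mu,C)$, with $\|V\|\le B$ and $\|C\|\le c(\Lambda,B)$, such that
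\[
(\omega,\,u_0,\,u_0+Vg_0)\doteq(\omega,u,h),\qquad\lim\res_K(\cM)=\lim\res_K(\cM_0).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sub} to $K_0$ and to the Hessian $D\in\cR$ of $\cM_0$. We may take $A$ to be the self-energy $\Theta_D(K_0)$ of $\cM_0$, which is thus local. We obtain a local $V$ such that $G_{K_0}-G_V$ is diffuse and $\E T\simeq0$. Put
\[
h_1=u_0+Vg_0,\qquad b_0=Au_0-g_0,\qquad z=h_1-\E h_1 .
\]
Then $(u_0,g_0)$ solves \eqref{eq:medium} for the matrix $V$, driven by $h_1$. We claim that $z$ is a field.

Let $h_0=\mu_0+C_0^{1/2}\gamma'$. We have $(I+K_0A)u_0=h_0+K_0b_0$ and $h_1=(I+VA)u_0-Vb_0$. Hence
\[
h_1=Wb_0+M_0h_0,
\]
with $W$ and $M_0$ as in \eqref{eq:W} and \eqref{eq:factor}, for the kernel $K_0$. Suppose first that the marks are smoothed. By \eqref{eq:db}, the Jacobians of $h_1$ satisfy
\[
(I-WT)J=WR_0\in\Hd,\qquad(I-WT)J'=M_0C_0^{1/2}\in\Hl+\Hd .
\]
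By Lemma~\ref{lem:sub}, $z$ is a Lipschitz field. For general marks, carry out the construction with $\omega^\kappa$ and let $\kappa\to0$. The solution and the Hessian converge by Lemma~\ref{lem:stab}. Then $A^\kappa\to A$ and $V^\kappa\to V$ by Lemma~\ref{lem:theta}. By \eqref{eq:tame}, $z^\kappa\to z$, which proves the claim.

Set $\mu=\E h_1$ and $C=\loc\Cov(h_1)$. Lemma~\ref{lem:cov} gives the bound on $C$, and $z$ matches $C$. Lemma~\ref{lem:transfer} now gives the stated equality of local laws.

It remains to compare the residuals. The means of $u$ and $g$ agree with those of $u_0$ and $g_0$ up to $\simeq$. By Lemma~\ref{lem:transfer}, $\E T\simeq0$ also holds in $\cM$, so the self-energy of $\cM$ is $\simeq A$. By Lemma~\ref{lem:innov}, the centered noise vectors of both media are innovations, so their covariances are local. These vectors have the same local law, so the two covariances are $\simeq$. Finally, $G_{K_0}-G_V$ is diffuse, and so is $\Cov(u_0)-\Cov(u)$, since it is orthogonal to every sparse matrix. Each term of the residual thus changes by a quantity with limit zero.
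\end{proof}

\subsection{Every local solution is exact}

\begin{proposition}
\label{prop:verify}
If $\cM$ is a bounded local medium with $\lim\res_K(\cM)=0$, then $(\omega,\hat u)\doteq(\omega,u)$.
\end{proposition}

\begin{proof}
The self-energy $A$ is local, because $V$ is local and $D\in\cR$. By Lemma~\ref{lem:innov}, $\psi=b-\E b$ is an innovation, so $S$ is local. We first rewrite the three equations as
\begin{equation}
\label{eq:three}
\mu\simeq W\,\E b,\qquad W\text{ is diffuse},\qquad WSW^\top-C\text{ is diffuse}.
\end{equation}
For any solution of \eqref{eq:medium}, \eqref{eq:ub} and \eqref{eq:W} give
\begin{equation}
\label{eq:defect}
u+Kg=(I+KA)(u-G_Kb)=(I+KA)\,\alpha\,(h-Wb).
\end{equation}
Taking expectations gives the first statement in \eqref{eq:three}. The second is immediate. For the third, multiply $G_KSG_K-\Cov(u)$ by $I+VA$ on the left and by its transpose on the right. By \eqref{eq:orth}, the matrix $(V+W)S(V+W)^\top-VSV-C$ is diffuse. The cross terms are diffuse because $V$ and $S$ are local.

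We now define an iteration, starting from $z^0=C^{1/2}\gamma'$. Given $z^t$, let $(u^t,g^t)$ solve \eqref{eq:medium} with $h=\mu+z^t$, and put
\[
b^t=Au^t-g^t,\qquad\psi^t=b^t-\E b^t,\qquad z^{t+1}=W\psi^t .
\]

\emph{The iteration preserves the law.} We show by induction that $z^t$ is a field that matches $C$. This is clear for $t=0$. If it holds at time $t$, Lemmas~\ref{lem:transfer} and~\ref{lem:innov} give
\[
(\omega,u^t)\doteq(\omega,u),\qquad\E b^t\simeq\E b,\qquad\psi^t\doteq\psi,\qquad\psi^t\in\cI .
\]
By \eqref{eq:FI}, $z^{t+1}$ is a field. For a sparse $L$, put $Y=W^\top LW$. Using \eqref{eq:FI} for both $\psi^t$ and $\psi$,
\[
\langle z^{t+1},Lz^{t+1}\rangle=\langle\psi^t,(\loc Y)\psi^t\rangle=\langle\psi,(\loc Y)\psi\rangle=\langle\psi,Y\psi\rangle=\langle L,WSW^\top\rangle=\langle L,C\rangle .
\]
This completes the induction.

\emph{The iteration converges.} Apply Lemma~\ref{lem:contract} to $z^{t+1}-z^t\in\cF$ and $\psi^{t+1}-\psi^t\in\cI$. Since $\E b^{t+1}\simeq\E b^t$, the associated pair is $(u^{t+1}-u^t,\,g^{t+1}-g^t)$, up to $\simeq$. Its inner product is nonnegative because the loss is convex. Hence $\|z^{t+1}-z^t\|_2\to0$ geometrically as $t\to\infty$.

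By \eqref{eq:three} and \eqref{eq:defect},
\[
u^t+Kg^t\simeq(I+KA)\,\alpha\,(z^t-z^{t+1})\to0 .
\]
Lemma~\ref{lem:stab}, applied with the matrix $K$, gives $\|u^t-\hat u\|_2\to0$. Since $(\omega,u^t)\doteq(\omega,u)$ for every $t$, the proposition follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that the theorem fails. Then there is a sequence of instances and $B$-bounded media $\cM_0$, with residuals tending to zero and $\dist_m>\epsilon$. Proposition~\ref{prop:represent} gives a bounded local medium with the same local law and vanishing residual. By Proposition~\ref{prop:verify}, this is also the local law of $(\omega,\hat u)$. So $\lim\dist_m=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:errors}]
We have $|F(\omega,u)-F(\omega',u')|\le\Lambda|u-u'|+\Lambda(1+|u|)|\omega-\omega'|$ and $|\hat u|\le\Lambda^2\sqrt N$. By Cauchy--Schwarz, the two expectations differ by at most $c(\Lambda)\dist_1$. Lemma~\ref{lem:cov} bounds the fluctuation.
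\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $B_0$ be the larger of the two bounds in Proposition~\ref{prop:represent} for $B=\Lambda$. Suppose that the theorem fails for some $m$ and $\epsilon$. Then there is a sequence of instances whose $j$-th term has no suitable $j$-sparse medium.

The medium $(K,0,0)$ has solution $(\hat u,\hat g)$. Its residual is zero, because $\hat u=G_Kb$. Proposition~\ref{prop:represent} gives a $B_0$-bounded local medium $\cM=(V,\mu,C)$ for which the three quantities in the theorem have limit zero.

Take sparse positive semidefinite matrices $V_1\to V$ and $L_1\to C^{1/2}$, with $\|V_1\|\le B_0$ and $\|L_1\|^2\le B_0$. Consider the sparse medium
\[
\cM_1=\big(V_1,\ \mu+(V_1-V)\E g,\ L_1^2\big),
\]
with field $h_1$ generated by the same $\gamma'$. The solution of $\cM$ satisfies
\[
u+V_1g=h_1+(V_1-V)(g-\E g)+(C^{1/2}-L_1)\gamma' .
\]
By \eqref{eq:tame} and Lemma~\ref{lem:stab}, the solution of $\cM_1$ converges to that of $\cM$ in $\|\cdot\|_2$. So do its Hessian, its self-energy (Lemma~\ref{lem:theta}) and its centered noise vector. The covariances converge as well, by Lemma~\ref{lem:cov} and the inequality
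\[
\|\Cov w-\Cov w'\|_F\le\big(\|\Cov w\|^{1/2}+\|\Cov w'\|^{1/2}\big)\big(\E|w-w'|^2\big)^{1/2}.
\]
All these matrices are uniformly bounded, so convergence in $\|\cdot\|_2$ implies convergence in $|\cdot|_4$. Hence the limits of the quantities in (i) and (ii) become arbitrarily small. For (iii), replacing $\cM$ by $\cM_1$ shifts both $\hat u+V\hat g$ and $h$ by $(V_1-V)\E g$, up to terms that tend to zero.

We can therefore choose $\cM_1$ so that all three limits are below $\epsilon$. This medium is $k$-sparse for some fixed $k$. It is then suitable for infinitely many indices $j\ge k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Consider two sequences of $k$-sparse, $B$-bounded media with vanishing residuals. By Proposition~\ref{prop:verify}, $(\omega,u)\doteq(\omega,\hat u)\doteq(\omega,u')$. By \eqref{eq:sameT}, both $(A,V)$ and $(A',V')$ satisfy the conditions of Lemma~\ref{lem:sub} for $K$ and the Hessian at $\hat u$. Hence $V\simeq V'$. Since $V-V'$ is sparse and $g'$ has bounded entries, $(V-V')g'\simeq0$. It follows that $h=u+Vg\doteq u'+V'g'=h'$. So $\mu\simeq\mu'$, and $C-C'$ is diffuse. As $C-C'$ is also sparse, $C\simeq C'$. The statement follows by contradiction, as in the proof of Theorem~\ref{thm:exact}.
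\end{proof}

\end{document}
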